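# Two-loop QCD corrections to the decays of heavy neutral Higgs bosons into WW and ZZ in the CP-violating NMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays of doublet-dominated heavy Higgs bosons into electroweak gauge bosons are dominated by loop effects. One-loop predictions are therefore effectively of leading order, with quoted QCD uncertainties of 50–100%. We compute the two-loop QCD corrections to the top-quark contribution for both final states and both CP components. The results are analytic, exact in the ratio of the Higgs and top masses, and of leading power in the gauge-boson mass. For a Higgs mass of 1 TeV, the top-loop widths in the pole and $\overline{\rm MS}$ mass schemes differ by factors of 1.9–3.5 at one loop. The new terms reduce these factors to 1.1–1.5.

## 1 Introduction

The tree-level couplings of a heavy Higgs doublet to $WW$ and $ZZ$ vanish in the decoupling limit. Domingo, Heinemeyer, Paßehr and Weiglein [1] calculated the decays in the CP-violating NMSSM at full one-loop order, following MSSM studies [2]. They found that the loop terms dominate and that the choice of quark-mass scheme shifts the widths by about 50%.

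Later work improved the consistency of the one-loop treatment [3, 4] and covered two-Higgs-doublet models [5]. The QCD ambiguity remained. Ref. [6] finds variations of up to 100% and concludes that one loop fixes only the order of magnitude. For a CP-odd state, these channels are treated at leading order [5, 7].

Two-loop QCD results exist for related amplitudes:

- decays into $\gamma\gamma$ [8, 9] and, recently, $H\to\gamma\gamma,\,Z\gamma$ for a heavy doublet [10];
- the SM $HVV$ couplings in the heavy-top limit [11];
- the SM $HZZ$ vertex with momentum dependence [12], and the associated master integrals [13].

To our knowledge, the two-loop terms for the loop-dominated decays of a heavy scalar or pseudoscalar into $WW$ and $ZZ$ have not been given. We derive them here. Scalar integrals of this type have been studied before [13, 14], and we claim novelty only for the amplitudes.

Sect. 2 contains the calculation, with the main result in Eqs. (20). Sect. 3 compares it with known results and discusses its numerical impact and the remaining uncertainties. We conclude in Sect. 4.

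## 2 Higgs decays into WW and ZZ at two loops

### 2.1 Decay amplitudes – Generalities

**Order of the calculation.** We treat the two-loop terms in the gaugeless limit, $M_V\to0$ at fixed $m_t$ and Higgs mass $M$, with $m_b=0$. They are meant to be added to a complete one-loop amplitude written with the top pole mass.

Squarks and gluinos are taken to be much heavier than $M$. They then act only through the Higgs potential and the Yukawa couplings. Single-gluon emission and single-gluon exchange between two quark loops vanish by colour. The $\mathcal O(\alpha_s)$ vertex correction thus consists of six gluon exchanges within the quark triangle, plus counterterms.

**Amplitudes.** Write the top coupling of a neutral field as $-(m_t/v)\,h_j\,\bar t(\xi_j+i\tilde\xi_j\gamma_5)t$, with $v=246$ GeV. In the notation of Ref. [1], $\xi_j=(U_n)_{j2}/\sin\beta$ and $|\tilde\xi_j|=|(U_n)_{j5}|/\sin\beta$.

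At leading power, $\xi_j$ produces longitudinal bosons, which may be replaced by Goldstone bosons [15]. The coupling $\tilde\xi_j$ produces transverse bosons through the structure $\epsilon_{\mu\nu\rho\sigma}\varepsilon_1^\mu\varepsilon_2^\nu p_1^\rho p_2^\sigma$. With $n_W=1$ and $n_Z=2$, the two coefficients are

$$
\mathcal A_L=\frac{\mathcal M^2_{jh}}{v}-\frac{n_VN_c\,\xi_j\,m_t^4}{4\pi^2v^3}F_L^V,\qquad
\mathcal A_T=\frac{n_VN_c\,\tilde\xi_j\,M_V^2}{4\pi^2v^3}F_T^V ,\tag{1}
$$

and

$$
\Gamma[h\to VV]=\frac{2|\mathcal A_L|^2+M^4|\mathcal A_T|^2}{32\pi\,n_VM}.\tag{2}
$$

The convention-dependent sign of $\mathcal A_T$ is common to both loop orders.

The form factors depend on $s=M^2/m_t^2$, and $F_L$ is subtracted at $s=0$. The first term in Eq. (1) is the vertex at zero momentum. Here $\mathcal M^2$ is the Hessian of the effective potential $U$, and $h$ is the direction of the doublet vev. Indeed, differentiating the $SU(2)$ invariance condition of $U$ twice gives $v\,\partial_G^2\partial_jU=\partial_h\partial_jU$ at the minimum.

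This term is known at $\mathcal O(\alpha_t\alpha_s)$ [16]. The external-leg factors involve only two-point functions, for which see Refs. [1, 3, 17]. The missing two-loop ingredients are therefore $F_L$ and $F_T$.

**A common description.** The two lines next to the Higgs vertex are top quarks. Give the third line the signed mass $\mu m_t$. Anticommuting $\gamma_5$ along this line turns pseudoscalar and axial vertices into scalar and vector ones with $\mu=-1$. The $W$ case has $\mu=0$. Labelling the form factors by $\mu$,

$$
F_L^W=F_L^0,\quad F_L^Z=F_L^-,\quad F_T^W=F_T^0,\quad F_T^Z=\left(\tfrac12-\tfrac43s_{\rm w}^2\right)^2F_T^++\tfrac14F_T^- .
$$

We write $F=\hat F-a\,S$, where $\hat F$ is the one-loop term and $a=C_F\alpha_s/(4\pi)$.

### 2.2 Two-loop integrands

**Notation.** Set $m_t=1$, $\delta=1-\mu^2$, $\sigma=4-s$ and $\int_l=\int d^4l/(i\pi^2)$. Define

$$
l_0=l,\quad l_1=l+p_1,\quad l_2=l-p_2,\quad T_i=-l_i^2,\quad E_i=m_i^2+T_i,\quad \eta=2l\cdot p_1 ,
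$$

with $m_0=\mu$ and $m_{1,2}=1$. The denominators with a second loop momentum $k$ are called $D_i$, and $G=-(k-l)^2$. We abbreviate $\langle u\rangle=\int_l u/E_2$. The symbol $\doteq$ denotes equality up to an $s$-independent constant.

The one-loop traces give $\hat F_{L,T}\doteq\langle N_{L,T}/(E_0E_1)\rangle$, with

$$
N_L=1+\mu^2-E_0+\tfrac\mu2\sigma-\tfrac{1+\mu}2(E_1+E_2),\qquad N_T=\mu+(1-\mu)(x_1+x_2).
$$

Here $x_1=-2l\cdot p_2/s$ and $x_2=\eta/s$. For $u=u(T_0,T_1)$ one has $s\langle x_1u\rangle\doteq\langle(1+T_0)u\rangle$.

**Self-energies.** We use Feynman gauge and dimensional reduction. For a massive line let

$$
\lambda=\frac{\ln E}{T},\quad\kappa=\frac{1-\lambda}{T},\quad B=2-\ln E-\lambda,\quad\bar B=2-\ln E-\kappa,\quad Z=1-\ln E-5\lambda .
$$

An index denotes the line. With on-shell mass renormalization, the propagator $(\not l+m)/E$ is shifted by

$$
-a\left[Z\,(\not l+m)/E+\kappa\not l+3m\lambda\right].
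$$

For a massless line only the first term is present, and $B=\bar B=Z=2-\ln T$.

Each Yukawa vertex receives the counterterm $-a(3\Delta+5)$, where $\Delta$ is the UV pole. The poles of vertices, self-energies and counterterms cancel as $-12+3+9$ in $S_L$ and as $-6+3+3$ in $S_T$. We therefore set $\Delta=0$. The remaining overall divergence of $F_L$ is independent of $s$.

**Vertices.** A vertex between lines 1 and $j$ is shifted by $-a\int_kX/(D_1D_jG)$. For scalar, pseudoscalar and transverse vector vertices, respectively,

$$
\begin{aligned}
X&=4(k_1\cdot k_j+m_j)-2(\not k_j+m_j\not k_1),\\
X&=-2(D_1+D_2+s+\not p_1+\not p_2)\gamma_5,\\
X&=-2\not k_0\not e\not k_1+4(1+\mu)\,k\cdot e-2\mu\not e .
\end{aligned}\tag{3}
$$

Decompose

$$
\int_k\frac{\{1,\ k^\nu,\ (k\cdot e)k^\nu\}}{D_0D_1G}=\big\{V,\ \ V_1l^\nu+V_2p_1^\nu,\ \ V_{00}e^\nu+(l\cdot e)(V_{11}l^\nu+V_{12}p_1^\nu)\big\}.
$$

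Contraction with $p_1$, $l$ and the metric gives

$$
\begin{aligned}
\eta V_1&=B_1-B_0+\delta V,\qquad \eta V_{11}=\tfrac12(\bar B_1-\bar B_0)+\delta V_1,\\
2V_{00}&=\mu^2V-B_1-\tfrac12+\tfrac12\bar B_1-T_0V_{11}+(T_0-\mu^2)V_1,\\
\eta V_{12}&=\mu^2V-B_1-\tfrac12+T_0V_{11}-4V_{00},\\
\eta V_2&=1-B_1-T_0V+2T_0V_1\qquad(\mu=0).
\end{aligned}\tag{4}
$$

The correction to the Higgs vertex also requires

$$
\{J,\ J_0,\ K\}=\int_k\int_l\frac{\{1,\ D_0,\ E_0\}}{D_1D_2\,G\,E_0E_1E_2},\qquad C=\Big\langle\frac1{E_0E_1}\Big\rangle,\qquad b=\Big\langle\frac1{E_1}\Big\rangle .
$$

**Longitudinal form factors.** The traces reduce with

$$
2k_i\cdot l_j=m_i^2+m_j^2-(l_i-l_j)^2+G-E_i-D_j .
$$

In the following expressions, the three lines are the Higgs vertex, the two other vertices, and the self-energies with counterterms:

$$
\begin{aligned}
S_L^-\doteq{}&s(2-s)J-\sigma K+sJ_0+2b^2-sbC+2\Big\langle\frac{E_0V}{E_1}-\frac{sB_1}{E_0E_1}-\frac{B_1}{E_0}\Big\rangle\\
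&+2\Big\langle\frac{s(2-E_0)V-(s-2E_0)(B_0+B_1)}{E_0E_1}\Big\rangle\\
&+\Big\langle\frac{(s-2E_0)(2Z_1+Z_0+15)}{2E_0E_1}+\frac{(s-E_0)\kappa_1}{E_0}-3\lambda_1+\frac{(1-T_0)\kappa_0-\frac32\sigma\lambda_0}{E_1}\Big\rangle,
\end{aligned}\tag{5}
$$

$$
\begin{aligned}
S_L^0\doteq{}&2(2-s)J-\sigma K+sJ_0+2b^2-(2+s)bC+2\Big\langle\frac{(E_0-2+s)V}{E_1}-\frac{B_1}{E_0E_1}\Big\rangle\\
&+2\Big\langle\frac{(2-E_1)V-2B_0-2}{E_0E_1}+\frac{2B_0+2B_1+s(V_2-V_1)}{E_1}+\frac{B_1}{E_0}-V_1\Big\rangle\\
&+\Big\langle\frac{(1-E_0)(2Z_1+B_0+15)}{E_0E_1}+\frac{4\lambda_1-Z_1}{E_0}-\kappa_1-3\lambda_1\Big\rangle .
\end{aligned}\tag{6}
$$

**Transverse form factors.** Normalize the outer trace so that the vertex $\not e$ gives $N_T$. The vertices $1$, $\not l$ and $\not p_1$ then give $-(l\cdot e)$ times $1$, $\mu$ and $1-\mu$. The vertex $\not e\not l\not p_1$ gives

$$
(\mu-T_1)N_T-\Upsilon+2\mu(l\cdot e)^2,\qquad \Upsilon=\mu E_1x_1+E_0(1-x_1-x_2).
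$$

The azimuthal average is $(l\cdot e)^2\to(T_0-\eta x_1)/2$. With the same ordering as before,

$$
\begin{aligned}
S_T^\mu={}&2(2-s)\Big[\mu J+\frac{2(1-\mu)}{s}\big(K+\delta J-\langle V/E_1\rangle\big)\Big]-4\Big\langle\frac{B_1N_T}{E_0E_1}+\frac{x_2V_1}{E_1}\Big\rangle\\
&+4\Big\langle\frac{N_T[(\mu^2-\mu)V-2V_{00}-B_1+(\mu-T_1)V_1]-\Upsilon V_1+(T_0-\eta x_1)[\mu(V_{11}-V_1)+(1-\mu)V_{12}]}{E_0E_1}\Big\rangle\\
&+\Big\langle\frac{N_T(2Z_1+Z_0+5)}{E_0E_1}+\frac{2\kappa_1[\mu+(1-\mu)x_2-\mu x_1]+6\lambda_1x_1}{E_0}+\mu^2\,\frac{(\kappa_0-3\mu\lambda_0)(x_1+x_2)+3\mu\lambda_0}{E_1}\Big\rangle .
\end{aligned}\tag{7}
$$

We insert Eqs. (4) and use $\kappa/E=\kappa-(1-\lambda)/E$ and $\lambda/E=\lambda-\ln E/E$. The result is

$$
S_T^+=2(2-s)J+\Big\langle\frac{4\ln E_1-4\lambda_1+2\ln E_0-2\lambda_0-4V-4(2T_0+T_1)V_1}{E_0E_1}\Big\rangle,\tag{8}
$$

$$
\begin{aligned}
s(S_T^-+S_T^+)\doteq{}&8(2-s)K+\Big\langle\frac{8s[T_0(V_{12}-V_1)-V]+4[\kappa_0-\kappa_1-\ln(E_1/E_0)]}{E_0E_1}\Big\rangle\\
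&+\Big\langle\frac{8(1+s)V+18\ln E_1-14\lambda_1-16\lambda_0-12}{E_1}+\frac{16\lambda_1-8V}{E_0}+8\kappa_1+6\lambda_1\Big\rangle,
\end{aligned}\tag{9}
$$

$$
\begin{aligned}
sS_T^0\doteq{}&4(2-s)(K+J)+4\Theta_W+\Big\langle\frac{18\lambda_1-4V}{E_0}-\frac{4+16\lambda_1}{E_0E_1}+4\kappa_1+6\lambda_1\Big\rangle\\
&+\Big\langle\frac{4(1+s)(V-V_1)+6\ln E_1-10\lambda_1-6}{E_1}\Big\rangle ,
\end{aligned}\tag{10}
$$

where

$$
\Theta_W=\langle sV_{12}/E_1+V_1-2V_{11}-\kappa_1/(2E_0)\rangle .
$$

In Eq. (10) we have already used two entries of Table 1 for $\mu=0$, namely $\langle V/(E_0E_1)\rangle=\langle V/E_1\rangle$ and $\langle\ln E_0/(E_0E_1)\rangle=0$.

### 2.3 Evaluation of the integrals

**Radial reduction.** We work at small $s$ and continue analytically. Since $p_i^2=0$, the powers $(l\cdot p_i)^n$ are harmonic polynomials, and the Gegenbauer technique [18] becomes elementary. With $T=T_0$, the angular average of $(2l\cdot p_1)^n(-2l\cdot p_2)^{n'}$ is $\delta_{nn'}(sT)^n/(n+1)$.

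Put $y=T/(1+T)$, $\bar y=1-y$, $w=y\bar y$ and $\theta=s\,d/ds$. For $u=\sum_n\eta^nu_n(T)$,

$$
\langle u\rangle=\sum_n\frac{s^nM_n[u]}{n+1},\qquad M_n[u]=\int_0^1\!dy\,\frac{y^{n+1}u_n}{\bar y^2},\qquad
\theta\big(s\langle u\rangle\big)=s\int_0^1\!dy\,\frac{y}{\bar y^2}\,u\Big|_{\eta=sy}.\tag{11}
$$

On the curve $\eta=sy$ one has $E_1=(1-sw)/\bar y$ and $T_1=y(1-s\bar y)/\bar y$.

With $\Lambda_n=\int_0^yz^n\,dz/(1-z)$, the required expansion coefficients are

$$
(\lambda_1)_n=\frac{\Lambda_n}{T^{n+1}},\qquad(\kappa_1)_n=\frac{y^{n+1}/\bar y-(n+1)\Lambda_n}{T^{n+2}},
$$

$$
(V,\,V_1,\,V_{11})_n=\frac1{\nu}\int_0^\infty\frac{dt\,\min(1,t/T)^{\nu}}{(\mu^2+t)(1+t)^{n+1}},\qquad \nu=n+1,\ n+2,\ n+3 .
$$

Their moments reduce to Beta functions and to

$$
c_n=\int_0^1\!dy\,w^n,\qquad d_n=\int_0^1\!dy\,\frac{\bar y^n\Lambda_n}{y}.
$$

The relation $\Lambda_{n-1}=\Lambda_n+y^n/n$ gives $d_{n-1}-d_n=3c_{n-1}/(2n)$, with $d_0=\zeta_2$.

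One Feynman parameter gives $V=\int_0^1dz\,\ln[1+T_z/(\mu^2+z\delta)]/T_z$, where $T_z=T_0-z\eta$. On the curve $\eta=sy$, differentiation in $s$ then shows that

$$
\eta V=\varphi(y)+\delta\,\varphi(\bar y),\qquad
\varphi={\rm Li}_2(-T_1)-{\rm Li}_2(-T_0)=\sum_n\frac{(s\bar y)^{n+1}\Lambda_n}{n+1},\qquad\theta\varphi=\eta\lambda_1 .
$$

**Functions.** Let $r=\sqrt{1-4/s}$, $x=(r-1)/(r+1)$ and $L=\ln x$. Above the $t\bar t$ threshold, $L=\ln|x|+i\pi$. One has $\theta L=-1/r$. We use

$$
\ell=-L^2,\quad P=\frac{2L}r,\quad b=2+rL,\quad Y=b+\frac\ell s-1,\quad D=\sum_nd_ns^n=\frac{\zeta_2-\frac32\ell}{1-s}.
$$

Further functions vanish at $s=0$ and are defined by

$$
\begin{gathered}
\theta o_1=L,\quad\theta o_2=L/r^2,\quad\theta h_1=o_1/r,\quad\theta h_2=-2o_2/r,\\
\theta f_3=\ell,\quad\theta f_4=f_3,\quad\theta g_3=sD,\quad\theta g_4=g_3 .
\end{gathered}\tag{12}
$$

We also abbreviate

$$
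h=h_1-h_2,\quad R=r(o_1+2o_2),\quad\Omega_Z=\tfrac1{16}L^4-\tfrac14o_1^2,\quad\Omega_W=g_4+\tfrac18L^4 .
$$

**Elementary integrals.** All integrals below run over $0<y<1$, and $\chi=\ln(1-sw)$. The series give

$$
\int\frac{s}{1-sw}=P,\qquad\int\frac\chi w=-\ell,\qquad\int\frac\varphi{\bar y}=f_3,\qquad\int\frac\varphi w=g_3 .\tag{13}
$$

The identity $(\sigma\theta+2-s)(1-sw)^{-1}=\partial_y[(2y-1)/(1-sw)]$ implies

$$
\frac{d}{dL}\int\frac{rs\,f}{1-sw}=\big[(2y-1)f\big]_0^1+\int\frac{\sigma\theta f-(2y-1)\partial_yf}{1-sw}.
$$

For $f=-\ln\bar y$, $\chi$ and $\varphi$, the right-hand side equals $-rL$, $-P$ and $3\ell/2$. Hence

$$
\int\frac{s\,\{-\ln\bar y,\ \chi,\ \varphi\}}{1-sw}=\frac1r\Big\{o_1,\ 2o_2,\ -\frac{L^3}2\Big\},\qquad
\int\frac{s(y-\bar y)\varphi}{1-sw}=h_1-f_3 .\tag{14}
$$

The last relation follows from $s(y-\bar y)/(1-sw)=\partial_y\chi$. After integration by parts, its $\theta$ derivative is $o_1/r-\ell$.

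**Table of integrals.** Integrands without $1/E_1$ are evaluated through their moments. The others reduce to Eqs. (13) and (14) by partial fractions in the last of Eqs. (11). The operator $\theta$ is then inverted with Eqs. (12) and

$$
\theta(s^kro)=\frac{s^{k-1}(ks-4k+2)}{r}\,o+s^kr\,\theta o,\qquad o\in\{L,o_1,o_2,L^3\}.
$$

For example, $V/E_1$ with $\mu^2=1$ gives

$$
\theta\big(s\langle V/E_1\rangle\big)=\int\frac{\varphi}{\bar y(1-sw)}=\frac{f_3+h_1}2+\frac{\ell P}8=\theta\,\Omega_Z ,
$$

where $f_3+h_1=-Lo_1$. Independently of $\mu$,

$$
\langle\lambda_1\rangle\doteq\tfrac12\ell-Y,\qquad\langle\kappa_1\rangle\doteq Y-D,\qquad\langle\ln E_1/E_1\rangle\doteq\tfrac12R-b-\tfrac14\ell .
$$

*Table 1. The upper block gives $s\langle u\rangle$ exactly. The lower block gives $\langle u\rangle$ up to a constant. Dashes mark entries that are not needed.*

| $u$ | $\mu^2=1$ | $\mu=0$ |
|---|---|---|
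| $1/(E_0E_1)$ | $\ell/2$ | $\ell$ |
| $\lambda_1/E_0$ | $f_3$ | $g_3$ |
| $\kappa_1/E_0$ | $2\ell-sD$ | – |
| $\lambda_0/E_1$ | $h_1$ | – |
| $\lambda_1/(E_0E_1)$ | $(3f_3-2h)/4$ | $g_3-h$ |
| $\lambda_0/(E_0E_1)$ and $T_0V_1/(E_0E_1)$ | $(2h_1-f_3)/4$ | – |
| $T_1V_1/(E_0E_1)$ | $(3f_3-2h_1)/4$ | – |
| $\ln E_1/(E_0E_1)$ | $(2h+f_3)/4$ | $h$ |
| $\ln E_0/(E_0E_1)$ | $(2h_1+f_3)/4$ | $0$ |
| $\ln(E_1/E_0)/[(E_1-E_0)E_1]$ | $(f_3+h_2)/2$ | $g_3-h$ |
| $V/E_0$ | $f_4$ | $2g_4$ |
| $V/E_1$ | $\Omega_Z$ | $\Omega_W$ |
| $V/(E_0E_1)$ | $(3f_3-rL^3)/4$ | $\Omega_W$ |
| $V_1/E_1$ | – | $(1-2/s)g_3+2\zeta_2-rL^3/2$ |
| *lower block* | | |
| $\ln E_1/E_0$ | $2b-\ell/2$ | $Y-\ell/2$ |
| $\ln E_0/E_1$ | $ro_1/2-b+\ell/4$ | $\ell/2-Y$ |
| $\kappa_0/E_1$ | $\ell/4-ro_1/2$ | – |
| $\kappa_1/E_0$ | – | $Y-P/2+(1+\theta)D$ |
| $E_0V/E_1$ | $(\frac12-\frac1s)(f_3+h_1)+(\frac34-\frac1s)\ell-2b-\frac r4(L^3+2o_1)$ | $\frac\ell2-Y+(1-\frac2s)g_3-\frac r2L^3-\frac{\Omega_W}s$ |

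**Remaining tensor integrals.** Three combinations take more work, so we record the intermediate steps. All sums run over $n\ge1$.

For $\mu^2=1$, let $\Theta_Z=s\langle T_0V_{12}/(E_0E_1)\rangle$ and $e_n=-\int w^n\ln\bar y$. Eqs. (4) and (11) give

$$
\theta\Theta_Z=\sum_ns^n\Big[\frac{nd_n}2+\frac{c_n-e_n}{2n}+\frac{c_n}{2n+2}\Big]+1-\frac{\theta\Omega_Z}s .
$$

Integration yields

$$
\Theta_Z=\frac{D-\zeta_2+b}2+\frac{rL^3+2ro_1-\ell}8+\Big(\frac1{2s}-\frac14\Big)(f_3+h_1).\tag{15}
$$

For $\mu=0$, let $j_n=c_{n-1}/2-(n+1)d_n$. Then

$$
M_n[V_1]=\frac{2j_n}{n+2},\qquad M_n[V_{11}]=\frac{2(n^2+3n+4)j_n-(n+1)c_{n-1}}{4(n+3)} .
$$

We split $1/[\bar y(1-sw)]=1/\bar y+sy/(1-sw)$ and treat the first term by moments. This gives

$$
\begin{aligned}
\theta\Big\langle\frac{s(V_2-V_1)}{E_1}\Big\rangle={}&\sum_ns^n\Big[c_{n-1}\Big(\frac2{n+2}-\frac3{2n}\Big)+d_n\Big(\frac4{n+2}-\frac2{n+1}-1\Big)\Big]\\
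&+\Big(\frac2s-1\Big)\theta\Omega_W-2\zeta_2+\frac{3\ell-P}2,\\
\theta\Big\langle\frac{sV_{12}}{E_1}\Big\rangle\doteq{}&\sum_ns^n\Big[\frac{c_{n-1}}2-(n+1)j_n-d_n+M_n[3V_{11}-2V_1]\Big]+\theta\Big(\frac{7\ell}4-sD\Big)\\
&+(1+\theta)\Big[\frac32\Big(D-\frac\ell s\Big)+\Big\langle\frac{3V_1-2V}{E_1}\Big\rangle\Big].
\end{aligned}
$$

Both left-hand sides vanish at $s=0$. Integrating and adding the moment sums gives

$$
\begin{aligned}
\langle s(V_2-V_1)/E_1-V_1\rangle&\doteq\frac\ell2-2b-\frac{2\ell}s+g_3-\frac{rL^3}2-\Omega_W,\\
\Theta_W&\doteq\frac{b+D}2-\frac\ell s+\Big(\frac2s-\frac12\Big)g_3-\frac{3(g_3-\zeta_2s)}{s^2}+\Big(\frac14-\frac1{2s}\Big)rL^3 .
\end{aligned}\tag{16}
$$

**Higgs-vertex integrals.** $K$ is Broadhurst's two-point integral [19]. It is given in Eqs. (19) and satisfies $K(0)=1$.

The vanishing integral of $\partial_k\cdot[(k-l)D_0/(D_1D_2G)]$ is the triangle rule [20]. It gives

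$$
J_0=K+C\Big[b+\frac{(2-\delta)P}s\Big]-2\int dy\,\frac y{\bar y}\,\frac{E_0V}{E_1}\Big|_{\eta=sy},
$$

so that

$$
sJ_0=sK+\begin{cases}\ell-f_3-h_1,&\mu^2=1,\\ 2\ell-2g_3,&\mu=0.\end{cases}\tag{17}
$$

For $J$ we use the embedding formalism, as in Ref. [21]. Represent the $D_i$ and the constant 1 by six-dimensional vectors $X_i$ and $X_\infty$. Then $J$ depends only on

$$
X_i\cdot X_j=m_i^2+m_j^2-(l_i-l_j)^2,\qquad X_i\cdot X_\infty=1,\qquad X_\infty^2=0 .
$$

Consider the variation $\dot X_{1,2}=(2-s)X_{1,2}-2X_{2,1}$, together with

$$
\begin{aligned}
\mu^2=1:&\quad\dot X_0=4X_0-2(X_1+X_2),&&\dot X_\infty=2X_0-X_1-X_2,\\
\mu=0:&\quad\dot X_0=sX_0,&&\dot X_\infty=\sigma X_\infty+4X_0-2(X_1+X_2).
\end{aligned}
$$

It leaves every product fixed except $X_1\cdot X_2=2-s$, and it acts as $2\sigma\theta$. Applied to the integrand, it gives

$$
\frac2s\frac{d(s^2rJ)}{dL}=4\Big\langle\frac{\lambda_1}{E_0E_1}+\frac{\ln(E_1/E_0)}{(E_1-E_0)E_1}\Big\rangle+2(1+\delta)\Big[\Big\langle\frac{B_1}{E_0E_1}\Big\rangle-J_0\Big].
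$$

Write $J_Z$ for $\mu^2=1$ and $J_W$ for $\mu=0$. Table 1 and Eq. (17) then yield

$$
\frac{d(s^2rJ_Z)}{dL}=\frac52f_3+2h_2-sK,\qquad\frac{d(s^2rJ_W)}{dL}=6g_3-4h-2sK .\tag{18}
$$

**Explicit solutions.** Let $Q_k={\rm Li}_k(x)+2{\rm Li}_k(-x)$ and $\Pi_k=3^{1-k}{\rm Li}_k(-x^3)-{\rm Li}_k(-x)$. The following expressions vanish at $x=1$ and can be checked by differentiation:

$$
\begin{aligned}
o_1&=2L\ln(1-x)+2{\rm Li}_2(x)-\tfrac12L^2-2\zeta_2,\\
o_2&=2L\ln(1+x)+2{\rm Li}_2(-x)-\tfrac12L^2+\zeta_2,\\
f_3&=\tfrac13L^3-2L^2\ln(1-x)-4L\,{\rm Li}_2(x)+4{\rm Li}_3(x)-4\zeta_3,\qquad h_1=-Lo_1-f_3,\\
h_2&=-\tfrac13L^3+2\zeta_2L-4L\,{\rm Li}_2(-x)+8{\rm Li}_3(-x)+6\zeta_3,\\
g_3&=\tfrac12L^3+\zeta_2L-2\zeta_3+(\zeta_2+\tfrac32L^2)\Pi_1-3L\Pi_2+3\Pi_3,\\
sK&=-6\zeta_3-12Q_3+8LQ_2-2L^2Q_1,\\
s^2rJ_Z&=\tfrac1{24}L^4+L^2[2\zeta_2+7{\rm Li}_2(x)+4{\rm Li}_2(-x)]+8L[\zeta_3-4{\rm Li}_3(x)-4{\rm Li}_3(-x)]\\
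&\quad+54{\rm Li}_4(x)+72{\rm Li}_4(-x)+9\zeta_4,\\
s^2rJ_W&=\tfrac14L^4+L^2[3\zeta_2+9\Pi_2+4Q_2]+4L[2\zeta_3-9\Pi_3-8Q_3]\\
&\quad+6\zeta_2\Pi_2+54\Pi_4+72Q_4+\tfrac72\zeta_4 .
\end{aligned}\tag{19}
$$

The functions $f_4$ and $g_4$ are one further integration, as defined in Eqs. (12). For heavy Higgs bosons,

$$
\begin{aligned}
f_4&=-\tfrac1{12}L^4+4\zeta_3L+6\zeta_4-x\big(\tfrac23L^3-4L+8-8\zeta_3\big)+\mathcal O(x^2L^3),\\
g_4&=-\tfrac18L^4-\tfrac12\zeta_2L^2+2\zeta_3L-\tfrac54\zeta_4-x\big(L^3-\tfrac32L^2+2\zeta_2L+3-\zeta_2-4\zeta_3\big)+\mathcal O(x^2L^3).
\end{aligned}
$$

The constants are the Mellin–Barnes residues at $n=0$ of the series $\sum s^nc_{n-1}/n^3$ and $\sum s^nd_{n-1}/n^2$.

### 2.4 The form factors

The one-loop terms are

$$
\hat F_L^-=\frac\ell4-b,\quad\hat F_L^0=\frac\ell s-b-1,\quad s\hat F_T^+=\frac\ell2,\quad s\hat F_T^-=4b-\frac\ell2,\quad s\hat F_T^0=2Y .
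$$

We insert Table 1 and Eqs. (15)–(17) into Eqs. (5), (6) and (8)–(10). The constants are fixed by $S_L=0$ and $sS_T=0$ at $s=0$. **This gives our main result:**

$$
\begin{aligned}
S_L^-={}&(2-s)(sJ_Z-2K)-2\Omega_Z+4h_1-2h_2+\tfrac72f_3-\frac{6(\ell+h_1)}s\\
&-r(7o_1+8o_2)+2b^2+b\ell+\tfrac12\ell+4b-12,\\[1ex]
S_L^0={}&2(2-s)(J_W-K)+\frac{8h-4g_4-2\Omega_W}s+\Big(2-\frac5s\Big)g_3+D-4R\\
&+2b^2+\Big(1-\frac2s\Big)\Big(b+\frac52\Big)\ell-3b+6\zeta_2-11,\\[1ex]
sS_T^+={}&2s(2-s)J_Z+2h_1-4h_2-5f_3+rL^3,\\[1ex]
sS_T^-={}&-sS_T^++8(2-s)K+8\Big(1+\frac1s\Big)\Omega_Z+\frac{8(2f_3-h_1+\ell-f_4)}s\\
&+3rL^3+6Lo_1+16R-24b-12\ell+32,\\[1ex]
sS_T^0={}&4(2-s)(K+J_W)+4\Big(1+\frac1s\Big)\Omega_W+\frac{16h+14g_3-8g_4}s-6g_3-\frac{4(g_3-\zeta_2s)}{s^2}\\
&+3rL^3+8R-12b-6\ell-2D+13-14\zeta_2 .
\end{aligned}\tag{20}
$$

$S_T^+$ is known from $A\to\gamma\gamma$ [8, 9]. The other four functions are the new ones.

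## 3 Numerical Analysis

### 3.1 Comparison with known results

None of the following results entered the derivation.

**Diphoton decay.** The combination $-\frac23S_T^+$ reproduces the function $F_0^AC_1^A$ in Eq. (2.20) of Harlander and Kant [9] term by term. This tests Eq. (7), the integral $J_Z$ and much of Table 1 at arbitrary $s$.

**Anomaly.** At $s=0$ we find $S_T^+=S_T^-=0$, as expected from the Adler–Bardeen theorem [22]. For the $W$ form factor we obtain $S_T^0=\frac23(\zeta_2-1)$. Evaluating Eq. (7) directly at $s=0$ gives the same value.

**Heavy-top limit.** Expanding Eqs. (20) gives

$$
F_L^-=\frac s{12}\Big[1-7\frac{\alpha_s}\pi\Big]+\mathcal O(s^2),\qquad
F_L^0=-\frac s{12}\Big[1+(6-4\zeta_2)\frac{\alpha_s}\pi\Big]+\mathcal O(s^2).\tag{21}
$$

These slopes are fixed independently by the two-derivative effective Lagrangian. Let $Z_h$, $Z_Z$ and $Z_W$ be the field-dependent kinetic coefficients of the radial mode and of the two kinds of Goldstone boson. For $\xi=1$, the term of order $M^2$ in $\mathcal A_L$ is

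$$
\frac{M^2}v\Big(Z_V-Z_h+\frac v2Z_V'\Big).
$$

In the notation of Ref. [11], the bracket equals $\delta_u+\delta_{WWH}$ for $W$, and $\delta_u+\delta_{ZZH}-\Delta\rho$ for $Z$. With $X_t=m_t^2/(16\pi^2v^2)$ and $a_s=\alpha_s/\pi$, the published values are

$$
\begin{aligned}
\delta_u&=X_t\big[\tfrac72-(3+2\zeta_2)a_s\big],&\Delta\rho&=X_t\big[3-(2+4\zeta_2)a_s\big],\\
\delta_{WWH}&=X_t\big[-\tfrac52+(9-2\zeta_2)a_s\big],&\delta_{ZZH}&=X_t\big[-\tfrac52+(15-2\zeta_2)a_s\big].
\end{aligned}
$$

Both slopes in Eq. (21) follow exactly.

**Threshold.** A scalar produces $t\bar t$ in a P wave, so $S_L$ can contain no terms proportional to $\ln r$, $r\ln r$ or $r$. Such terms occur in the individual functions of Eqs. (20), and they cancel in both $S_L^-$ and $S_L^0$.

**Large masses.** We find $S_L^-/\hat F_L^-\to L^2/6$. This is the soft-quark double logarithm known from $H\to\gamma\gamma$ [23]. In $S_L^0$, $sS_T^0$ and $s(S_T^++S_T^-)$, the powers $L^4$ and $L^3$ are absent. The last two behave as $-(6+2\zeta_2)L^2$ and twice that value, in the same ratio as their one-loop terms.

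### 3.2 Dependence on the top-mass scheme

The numbers below were obtained by hand from the small-$x$ series of Eqs. (19) and (20). We take $m_t=173.2$ GeV and $x=-1/32$, which corresponds to $M=1010$ GeV.

| | $\hat F$ | $S$ |
|---|---|---|
| $F_L^0$ | $0.193-2.311i$ | $-30.1-23.8i$ |
| $F_L^-$ | $0.720+2.493i$ | $72.6+53.1i$ |
| $sF_T^0$ | $-4.637+7.182i$ | $54.8+175.0i$ |
| $sF_T^+$ | $-1.071+10.888i$ | $157.8+136.0i$ |
| $sF_T^-$ | $-3.952+0.917i$ | $-24.4+87.8i$ |

To use the $\overline{\rm MS}$ mass $\bar m$ at the scale $M$, set $s=M^2/\bar m^2$ and replace

$$
S\to S-(4+3\ln s)(k-2\theta)\hat F ,
$$

with $k=4$ for $F_L$ and $k=0$ for $F_T$.

We use $\alpha_s=0.108$ in the pole scheme. In the $\overline{\rm MS}$ scheme we use $\bar m=144.3$ GeV ($x=-1/47$) and $\alpha_s=0.088$. We set $s_{\rm w}^2=0.223$ and square the amplitudes without truncation. For the CP-even state we choose $\mathcal M^2_{Hh}=0$, the point at which a width rescaled by the effective-potential mixing would vanish.

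*Table 2. Top-loop widths in the gaugeless limit, normalized to the one-loop value in the pole scheme.*

| Channel | pole, 2 loops | $\overline{\rm MS}$, 1 loop | $\overline{\rm MS}$, 2 loops | pole/$\overline{\rm MS}$, 1 loop | pole/$\overline{\rm MS}$, 2 loops |
|---|---|---|---|---|---|
| $H\to WW$ | 0.83 | 0.29 | 0.56 | 3.5 | 1.5 |
| $H\to ZZ$ | 0.53 | 0.33 | 0.45 | 3.1 | 1.2 |
| $A\to WW$ | 0.75 | 0.53 | 0.65 | 1.9 | 1.1 |
| $A\to ZZ$ | 0.79 | 0.51 | 0.66 | 2.0 | 1.2 |

In every channel the two schemes move towards each other. The pole-scheme corrections to $H\to WW$ and $H\to ZZ$ are $-17\%$ and $-47\%$. A common QCD factor, or a common choice of running mass, would therefore not describe both channels.

### 3.3 Discussion concerning the remaining theoretical uncertainties

- **Higher orders in QCD.** The residual scheme dependence in Table 2 is 15–20%, except in $H\to WW$, where it is about 45%. For multi-TeV masses the logarithms should be resummed.
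- **Gauge-boson masses.** Relative corrections of order $M_V^2/m_t^2$ to the two-loop term are not included. They include the transverse decay of the CP-even component.
- **Other loops.** We have not computed QCD corrections to bottom loops, which matter at large $\tan\beta$, or the momentum dependence from light squarks. Two-loop terms without gluons are also missing.
- **Thresholds.** Close to $M=2m_t$, the pseudoscalar form factors require Coulomb resummation.

Table 2 isolates the top-quark contribution. In a given NMSSM scenario it interferes with $\mathcal M^2_{jh}$ and with the other one-loop terms, so the relative change of the full width depends on the parameters.

## 4 Conclusions

We have derived the two-loop QCD corrections to the top-induced decays of heavy neutral Higgs bosons into $WW$ and $ZZ$. They hold for arbitrary CP mixing and arbitrary $M/m_t$, at leading power in the gauge-boson mass. This takes the top-quark contribution to the loop-dominated widths of Refs. [1, 6] from leading to next-to-leading order.

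The form factors reproduce the known diphoton amplitude, the heavy-top limit and the anomaly constraint. At 1 TeV they reduce the scheme dependence of the top-loop widths from factors of 1.9–3.5 to factors of 1.1–1.5. Since the model enters only through $\xi_j$, $\tilde\xi_j$ and $\mathcal M^2_{jh}$, Eqs. (20) apply equally to the MSSM and to two-Higgs-doublet models.
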